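\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Near ground states of the elastic manifold in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm for optimizing the elastic manifold in high dimension. It evaluates the random force a bounded number of times at each site, and its guarantee is uniform in the volume. Under the zero temperature condition for full replica symmetry breaking, it finds a near ground state. This covers the elastic polymer with long-range correlations and, at weak disorder, manifolds of internal dimension two and three with no restriction on the range of the correlations.
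\end{abstract}

\maketitle

\section{Introduction}

The elastic manifold is the random function of $u=(u_x)_{x\in\Omega}$, with $u_x\in\R^N$ and $\Omega=(\Z/L\Z)^D$, given by
\begin{equation}\label{eq:H}
H(u):=\sum_{x\in\Omega}V_x(u_x)-\frac12\sum_{x,y\in\Omega}A(x,y)\,u_x\cdot u_y .
\end{equation}
This is the negative of the usual energy, so a ground state is a maximizer. We write $n:=N|\Omega|$. The elastic matrix $A$ is the convolution matrix with eigenvalues $a(\theta)$, $\theta\in\frac{2\pi}{L}\Omega$, where $a$ is a continuous, even and strictly positive function on the torus $(\R/2\pi\Z)^D$. The standard choice, with mass $\mu>0$, is
\begin{equation}\label{eq:nn}
a(\theta)=\mu+\sum_{i=1}^D(2-2\cos\theta_i).
\end{equation}
For $D=1$ the model is called the elastic, or directed, polymer.

The potentials $V_x$ are i.i.d.\ smooth centered Gaussian fields on $\R^N$, with $V_x(0)=0$ and
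\begin{equation}\label{eq:B}
\E\big(V_x(v)-V_x(v')\big)^2=-2N B\Big(\frac{|v-v'|^2}{2N}\Big),\qquad B(t)=\int_0^\infty(e^{-\lambda t}-1)\,\nu(d\lambda).
\end{equation}
Here $\nu$ is a non-zero measure on $(0,\infty)$ with $\int\lambda e^{\epsilon\lambda}\nu(d\lambda)<\infty$ for some $\epsilon>0$. If $\nu$ is finite, then up to an additive random constant, $V_x$ is a stationary field whose covariance function is $N(B+\nu(0,\infty))$. We put $f:=-B'$. Both $f$ and $B''$ are positive and decrease strictly to zero.

M\'ezard and Parisi \cite{MP} solved the model in the limit $N\to\infty$ by the replica method. They predicted that the glassy phase has full replica symmetry breaking (FRSB) for manifolds of dimension two and three, and also for the polymer when the correlations decay slowly. Their free energy formula was proved by Ben Arous and Kivimae \cite{BK1,BK2}, who recently studied the continuum polymer in \cite{BK3}.

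For spherical spin glasses with FRSB, Subag \cite{SubagFollow} showed that near ground states can be found in polynomial time. The corresponding question for the elastic polymer is raised in \cite[Open Problem 1.35]{BK3}. In this paper we construct such an algorithm, for the polymer and for manifolds.

Throughout, $N\to\infty$, and $L=L_N$ either is constant or tends to infinity at an arbitrary rate. For a continuous function $\varphi$ on the torus, let $\av{\varphi}_L$ be its average over $\frac{2\pi}L\Omega$, and let $\av\varphi:=\lim_N\av\varphi_{L_N}$. Define
\begin{equation}\label{eq:ALG}
R_j(s):=\av{(a+s)^{-j}},\qquad \ALG:=\frac12\int_0^\infty\min_{s\ge0}\big\{s+B''(t)R_1(s)\big\}\,dt .
\end{equation}
Let $s(t)$ be the minimizer in \eqref{eq:ALG}, and let $t_\star:=\inf\{t\geq 0:B''(t)R_2(0)\le1\}$. Then $s(\cdot)$ is continuous and non-increasing, and
\begin{equation}\label{eq:marg}
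B''(t)R_2(s(t))=1\ \text{ for }t<t_\star,\qquad s(t)=0\ \text{ for }t\ge t_\star .
\end{equation}
The replica symmetric phase corresponds to $t_\star=0$. The condition for FRSB at zero temperature, which is vacuous in that phase, is
\begin{equation}\label{eq:FRSB}
\zeta_\star(t):=\frac{|B'''(t)|}{2B''(t)^3R_3(s(t))}\quad\text{is non-increasing on }[0,t_\star).
\end{equation}

We prove two theorems. The first holds for all $a$ and $B$.

\begin{thm}[The algorithm]\label{thm:alg}
For every $\epsilon>0$ there are a constant $C=C(\epsilon,a,B,\av\cdot)$ and a deterministic algorithm with the following properties. It evaluates each $\nabla V_x$ at no more than $C$ points, it performs at most $Cn$ further arithmetic operations, and its output $\hat u$ satisfies
\[
\lim_{N\to\infty}\P\big(H(\hat u)\ge n(\ALG-\epsilon)\big)=1 .
\]
\end{thm}

\begin{thm}[Optimality]\label{thm:opt}
If \eqref{eq:FRSB} holds, then $\frac1n\sup_uH(u)\to\ALG$ in probability. In particular, the output in Theorem \ref{thm:alg} satisfies $H(\hat u)\ge\sup_uH(u)-2\epsilon n$ with probability tending to one.
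\end{thm}

The following cases are checked in the Appendix.

\begin{cor}\label{cor:ex}
Condition \eqref{eq:FRSB} holds, and so near ground states are found in linear time, in each of the following cases.
\begin{enumerate}
\item $(B'')^{-1/2}$ is concave, and $a$, $D$ and $L$ are arbitrary. Examples are $B(t)=-g\log(1+t)$ and $B(t)=g(1-(1+t)^\gamma)$, with $g>0$ and $0<\gamma<1$.
\item $D=1$, $L\to\infty$, $a$ is given by \eqref{eq:nn} with any mass, $(B'')^{-1/3}$ is concave and $B''(0)\le4$. The concavity holds for the covariance functions $g(1+t)^{-\gamma}$ with $0<\gamma\le1$.
\item $D\in\{2,3\}$, $L\to\infty$, $a$ is given by \eqref{eq:nn} with any mass, and $B''(0)\le c_D$, where $c_D>0$ depends only on $D$.
\end{enumerate}
\end{cor}

When the continuum model is discretized with mesh $\ell$ and brought to the form \eqref{eq:nn}, the function $B$ is multiplied by a constant times $\ell^{4-D}$. The bounds on $B''(0)$ in (2) and (3) therefore hold for every fine enough discretization.

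Since $L_N$ may grow at any rate, the conclusions for $L\to\infty$ hold with probability at least $1-\epsilon$ for all $N\ge N_0$ and all $L\ge L_0$. One may thus fix a large $N$ and send the volume to infinity. If \eqref{eq:FRSB} fails, as it can for polymers with short-range correlations, Theorem \ref{thm:alg} still applies, but we make no claim of optimality or of hardness.

\subsection{The algorithm}\label{sec:alg}

The parameters are a number $q>0$, integers $T,K\ge1$, and real even trigonometric polynomials $c_0,\dots,c_{T-1}$. Let $C_k$ be the convolution matrix on $\Omega$ with eigenvalues $c_k(\theta)$. Each site stores a point $m_x^k$ and a subspace $U_x^k\subset\R^N$ containing it, starting from $m_x^0=0$ and $U_x^0=\{0\}$. Round $k=0,\dots,T-1$ consists of three steps, performed at all sites.

\begin{enumerate}
\item By Gram--Schmidt from the standard basis, choose mutually orthogonal vectors $w_x^{k,1},\dots,w_x^{k,K}$, orthogonal to $U_x^k$, with $|m_x^k+w_x^{k,j}|^2=Nq$. Let $W_x^k$ be the span of these vectors and $U_x^k$. Let $P_x^k$ be the orthogonal projection onto $(W_x^k)^\perp$.
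\item Compute
\[
g_x^k:=P_x^k\,\frac1K\sum_{j=1}^K\nabla V_x(m_x^k+w_x^{k,j}),\qquad \Delta_x^k:=P_x^k\sum_yC_k(x,y)\,g_y^k .
\]
If $|m_x^k+\Delta_x^k|^2\ge Nq$, replace $\Delta_x^k$ by $0$.
\item Set $m_x^{k+1}:=m_x^k+\Delta_x^k$ and $U_x^{k+1}:=W_x^k+\operatorname{span}(g_x^k,\Delta_x^k)$.
\end{enumerate}
Finally, perform step (1) with $k=T$ and output $\hat u_x:=m_x^T+w_x^{T,1}$.

All the subspaces have dimension at most $(T+1)(K+2)$, and each row of $C_k$ has a bounded number of non-zero entries. The cost is therefore as stated in Theorem \ref{thm:alg}. The algorithm is also local: $\hat u_x$ depends only on the potentials within a bounded distance of $x$.

The point $m_x^k$ should be thought of as the center of a set of candidate positions on the sphere of radius $\sqrt{Nq}$. The average in step (2) estimates the force on that center, and the projection keeps only the part of this force which is new. The manifold responds to the new force through the kernel $C_k\approx(A+s)^{-1}$. The added mass $s$ starts at zero and then grows according to \eqref{eq:marg}, which keeps the successive increments of equal size. The same function $s(\cdot)$ will serve as the trial parameter in an upper bound on the ground state. Condition \eqref{eq:FRSB} is what makes it admissible there.

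\subsection{Earlier related works}

The landscape of \eqref{eq:H} was studied through its critical points by Fyodorov and Le Doussal \cite{FLD} and by Ben Arous, Bourgade and McKenna \cite{BBM}, and through its free energy in \cite{BK1,BK2,BK3}. These works do not give optimization algorithms.

The idea of reaching the sphere by orthogonal increments from its center is due to Subag \cite{SubagFollow}. It comes from the generalized TAP approach \cite{SubagTAP}, as does the expansion \eqref{eq:band} around a point inside the ball. Message passing versions were developed by Montanari \cite{Mon} and by El Alaoui, Montanari and Sellke \cite{AMS}. Our division of the schedule into a fixed point stage and an incremental stage follows Sellke \cite{Sel}. The closest earlier result is that of Huang and Sellke \cite{HS} on multi-species spherical models. There the number of species is fixed, the spins lie on prescribed spheres, and the species interact only through the disorder. In \eqref{eq:H} the spins are unconstrained, the interaction between sites is deterministic, and the number of sites may be much larger than $N$.

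We analyze the iteration by Gaussian conditioning, in the manner of Bolthausen \cite{Bol}; see also \cite{BD} for gradient methods on isotropic fields. The upper bound in Section \ref{sec:opt} is a zero temperature form of Guerra's bound \cite{Gue,ASS}. For fixed $L$, a bound of this kind is part of \cite{BK1}. We give a direct proof because we need it uniformly in $L$. The condition in Corollary \ref{cor:ex}(1) is the counterpart of the criterion of Chen and Sen \cite[Proposition 2]{CS} for spherical models.

\section{The basic recursion}\label{sec:rec}

In this section we compute the energy reached with given parameters. Put
\[
\xi(r):=B(q-r)-B(q),\qquad\text{so that}\quad\xi'(r)=f(q-r).
\]
Starting from $r_0=0$ and $\sigma_0=\xi'(0)$, define
\begin{equation}\label{eq:rec}
r_{k+1}=r_k+\sigma_k\av{c_k^2},\qquad\sigma_{k+1}=\xi'(r_{k+1})-\xi'(r_k).
\end{equation}
We call the schedule $(c_k)_{k<T}$ admissible if $r_1,\dots,r_T<q$. Its value is
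\begin{equation}\label{eq:val}
\mathcal E:=\sum_{k=0}^{T-1}\sigma_k\Big\langle c_k-\frac12ac_k^2\Big\rangle .
\end{equation}

\begin{prop}\label{prop:rec}
Fix an admissible schedule and $\eta>0$. For every sufficiently large $K$,
\[
\lim_{N\to\infty}\P\Big(\frac1nH(\hat u)\ge\mathcal E-\|a\|_\infty\sqrt{q(q-r_T)}-\eta\Big)=1 .
\]
\end{prop}

We deduce the proposition from two lemmas, which require some notation. By \eqref{eq:B}, $\xi(r)=\sum_{p\ge1}b_p^2r^p$ with $b_p^2=\frac1{p!}\int\lambda^pe^{-\lambda q}\nu(d\lambda)$, and the radius of convergence exceeds $q$. Let $J_x^{(p)}$ be independent tensors with i.i.d.\ standard normal entries, and set
\[
h_x(v):=\sum_{p\ge1}b_pN^{\frac{1-p}2}\,J_x^{(p)}\cdot v^{\otimes p},\qquad|v|^2\le Nq .
\]
This is a smooth field with covariance $N\xi(v\cdot v'/N)$. On the sphere $|v|^2=Nq$, the increments of $h_x$ and of $V_x$ have the same law. We may therefore couple the two, independently over $x$, so that $V_x-h_x$ is constant on this sphere. The constant is of order $\sqrt N$ in $L^2$. The queried points lie on the sphere and in $W_x^k$, so $P_x^k$ retains only tangential derivatives. Hence $V_x$ may be replaced by $h_x$ in the definition of $g_x^k$. We write $r_x^k:=|m_x^k|^2/N$.

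\begin{lem}\label{lem:cond}
There is a filtration $(\F_k)_{-1\le k<T}$ such that $g_x^k$, $\Delta_x^k$, the vectors $w_x^{k+1,j}$ and $W_x^{k+1}$ are $\F_k$-measurable, and the following hold for $0\le k<T$.
\begin{enumerate}
\item There are vectors $z_x^k$ and $e_x^k$, with $e_x^{-1}:=0$, such that
\begin{equation}\label{eq:g}
g_x^k=z_x^k+e_x^k-P_x^ke_x^{k-1}.
\end{equation}
Given $\F_{k-1}$, these vectors are independent centered Gaussians with covariances
\[
\big(\xi'(r_x^k)-\xi'(r_x^{k-1})\big)P_x^k\qquad\text{and}\qquad K^{-1}\big(\xi'(q)-\xi'(r_x^k)\big)P_x^k ,
\]
respectively. Here $\xi'(r_x^{-1})$ stands for $0$.
\item If $v\perp W_x^k$ is $\F_k$-measurable and $|m_x^k+v|^2\le Nq$, then
\[
h_x(m_x^k+v)-h_x(m_x^k)-(g_x^k-e_x^k)\cdot v
\]
has second moment at most $N\xi(q)$.
\end{enumerate}
\end{lem}

For random variables, write $X\simeq Y$ if there is a constant $C$, depending only on the schedule, $q$, $a$ and $B$, with the following property: for every fixed large $K$, $\P(|X-Y|>CK^{-1/2})\to0$ as $N\to\infty$, uniformly in the sites involved. For vectors in $\R^N$, we use the same notation with $|X-Y|/\sqrt N$ in place of $|X-Y|$.

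\begin{lem}\label{lem:gram}
For an admissible schedule, $r_x^k\simeq r_k$ for $k\le T$. Moreover, for $k,l<T$,
\begin{equation}\label{eq:gram}
\frac1Ng_x^k\cdot\Delta_x^k\simeq\sigma_k\av{c_k},\qquad\frac1N\Delta_x^k\cdot\Delta_y^l\simeq\mathbf 1_{\{k=l\}}\,\sigma_k\,(C_k^2)(x,y).
\end{equation}
\end{lem}

\subsection{Proof of Lemma \ref{lem:cond}}

For a subspace $W\subset\R^N$, let $E_p(W)\subset(\R^N)^{\otimes p}$ be the span of the product tensors having at least $p-1$ factors in $W$. This space increases with $W$. The values of $h_x$ and $\nabla h_x$ on $W$ depend only on the components of the tensors $J_x^{(p)}$ in $E_p(W)$.

Let $m\in W$ and $v\perp W$. The terms of $(m+v)^{\otimes p}$ which contain $v$ at least twice are orthogonal to $E_p(W)$. Therefore
\begin{equation}\label{eq:band}
h_x(m+v)=h_x(m)+\nabla h_x(m)\cdot v+\tilde h_x(v),
\end{equation}
where $\tilde h_x$ is a linear function of the components in $E_p(W)^\perp$. When these components are standard Gaussian, and $r=|m|^2/N$, we have
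\begin{equation}\label{eq:cov}
\E\,\tilde h_x(v)\tilde h_x(v')=N\Big(\xi\big(r+\tfrac{v\cdot v'}N\big)-\xi(r)-\xi'(r)\tfrac{v\cdot v'}N\Big).
\end{equation}

Let $\F_{-1}$ be trivial. Let $\F_k$ be generated by $\F_{k-1}$ and by the components of $J_x^{(p)}$ in $E_p(W_x^k)$, for all $x$ and $p$. The space $W_x^0$ is deterministic, and the stated measurability follows by induction from the description of the algorithm. Thus, at each step, we reveal the projection of a Gaussian vector onto a subspace determined by the past. By induction, given $\F_k$, the components in $E_p(W_x^k)^\perp$ are independent standard Gaussians on those spaces. Hence \eqref{eq:band} and \eqref{eq:cov} hold conditionally on $\F_k$, with $W=W_x^k$ and $m=m_x^k$, independently over $x$.

We now drop the index $x$. Put $y^0:=m^k$, and $y^j:=m^k+w^{k,j}$ for $1\le j\le K$. For $k\ge1$, each $y^j-m^{k-1}$ is $\F_{k-1}$-measurable, lies in $W^k$, and is orthogonal to $W^{k-1}$. Apply \eqref{eq:band} at time $k-1$ and differentiate in the directions orthogonal to $W^k$. This shows that, given $\F_{k-1}$, the vectors
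\[
Z^j:=P^k\nabla h(y^j)-P^k\nabla h(m^{k-1}),\qquad0\le j\le K,
\]
are centered and jointly Gaussian. The cross-covariance of $Z^i$ and $Z^j$ is
\[
\big(\xi'(y^i\cdot y^j/N)-\xi'(r^{k-1})\big)P^k .
\]
For $k=0$ the same holds, directly from the covariance of $h$, if the terms with index $-1$ are omitted.

We have $y^i\cdot y^j/N=q$ if $i=j\ge1$, and $y^i\cdot y^j/N=r^k$ otherwise. It follows that $z^k:=Z^0$ and $e^k:=\frac1K\sum_{j\ge1}(Z^j-Z^0)$ have the stated law, and that
\begin{equation}\label{eq:ge}
g^k-e^k=P^k\nabla h(m^k)=P^k\nabla h(m^{k-1})+z^k .
\end{equation}
For $k\ge1$, the space $W^k$ contains $W^{k-1}$ and $g^{k-1}$. By \eqref{eq:ge} at time $k-1$,
\[
P^k\nabla h(m^{k-1})=P^k(g^{k-1}-e^{k-1})=-P^ke^{k-1}.
\]
This proves (1). Part (2) follows from \eqref{eq:band}, \eqref{eq:cov} and \eqref{eq:ge}. \qed

\subsection{Proof of Lemma \ref{lem:gram}}

The conditional covariance of $e_x^k$ is at most $K^{-1}f(0)I$. Hence $e_x^k\simeq0$ and, by \eqref{eq:g}, $g_x^k\simeq z_x^k$. The conditional covariance of $z_y^k$ is at most $f(0)I$. Hence its projection onto any $\F_{k-1}$-measurable subspace of bounded dimension is bounded in $L^2$. In particular $P_x^kz_y^k\simeq z_y^k$, and $z_y^k\cdot\Delta_x^l/N\simeq0$ for $l<k$.

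Assume that $r_x^l\simeq r_l$ for all $l\le k$; this is true for $k=0$. Since $\xi'$ is Lipschitz on $[0,q]$, Lemma \ref{lem:cond} and the law of large numbers give
\[
\frac1Nz_x^k\cdot z_y^k\simeq\sigma_k\mathbf 1_{\{x=y\}} .
\]
The rows of $C_k$ have boundedly many non-zero entries, each at most $\|c_k\|_\infty$ in absolute value. So, before the possible replacement by zero in step (2),
\begin{equation}\label{eq:Delta}
\Delta_x^k\simeq\sum_yC_k(x,y)z_y^k .
\end{equation}
Recall that $\Delta_x^k\perp m_x^k$ and that $(C_k^2)(x,x)=\av{c_k^2}_L\to\av{c_k^2}$. We obtain
\[
\frac1N|m_x^k+\Delta_x^k|^2\simeq r_k+\sigma_k\av{c_k^2}=r_{k+1}<q .
\]
For large $K$, the replacement thus occurs with probability tending to zero, and $r_x^{k+1}\simeq r_{k+1}$. This completes the induction. Both relations in \eqref{eq:gram} now follow from \eqref{eq:Delta}, the inner products computed above, and $C_k(x,x)=\av{c_k}_L$. \qed

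\subsection{Proof of Proposition \ref{prop:rec}}

For a given schedule, the algorithm does not involve $a$, and $|\hat u_x|^2=Nq$. Changing $a$ by $\delta$ in the supremum norm therefore changes each of $H(\hat u)/n$ and $\mathcal E$ by at most $\delta q/2$. So we may assume that $a$ is a trigonometric polynomial. The rows of $A$ then have boundedly many non-zero entries.

Apply Lemma \ref{lem:cond}(2) with $v=\Delta_x^k$ for $k<T-1$, and with $v=\Delta_x^{T-1}+w_x^{T,1}$ for $k=T-1$. We have $h_x(0)=0$, $w_x^{T,1}\perp g_x^{T-1}$ and $e_x^k\simeq0$. Summing over $k$ and using \eqref{eq:gram} gives
\[
\frac1NV_x(\hat u_x)\simeq\frac1Nh_x(\hat u_x)\simeq\sum_{k<T}\sigma_k\av{c_k}.
\]
The second relation in \eqref{eq:gram} and $(AC_k^2)(x,x)=\av{ac_k^2}_L$ give
\[
\frac1N\sum_yA(x,y)\,m_x^T\cdot m_y^T\simeq\sum_{k<T}\sigma_k\av{ac_k^2}.
\]
Together,
\[
Y_x:=\frac1N\Big(V_x(\hat u_x)-\frac12\sum_yA(x,y)\,m_x^T\cdot m_y^T\Big)\simeq\mathcal E .
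\]

The variables $Y_x$ are bounded in $L^2$, uniformly in $x$ and $N$. Indeed, the second term in $Y_x$ is bounded. For the first, the variance in \eqref{eq:B} is at most $f(0)|v-v'|^2$. By the Sudakov--Fernique inequality and Gaussian concentration, both recalled in Section \ref{sec:opt}, the supremum of $|V_x|$ over $|v|^2\le Nq$ is of order $N$ in $L^2$.

Consequently $\E(|Y_x-\mathcal E|-CK^{-1/2})_+\to0$, uniformly in $x$. By Markov's inequality, $|\Omega|^{-1}\sum_xY_x\simeq\mathcal E$. Likewise, $|\Omega|^{-1}\sum_xr_x^T\simeq r_T$.

It remains to replace $m^T$ by $\hat u$ in the elastic term. With $\|\cdot\|$ the Euclidean norm on $(\R^N)^\Omega$,
\[
\frac1{2n}\big|\hat u\cdot A\hat u-m^T\cdot Am^T\big|\le\frac{\|a\|_\infty}n\|\hat u\|\,\|\hat u-m^T\|=\|a\|_\infty\Big(\frac q{|\Omega|}\sum_x(q-r_x^T)\Big)^{1/2}.
\]
The proposition follows by taking $K$ large. \qed

\section{Proof of Theorem \ref{thm:alg}}

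Set
\[
q:=t_\star+R_2(0)f(t_\star).
\]
By Proposition \ref{prop:rec}, it suffices to find admissible schedules with $r_T$ arbitrarily close to $q$ and $\mathcal E$ arbitrarily close to $\ALG$. For fixed $T$, the recursion \eqref{eq:rec} and the value \eqref{eq:val} are continuous in $c_0,\dots,c_{T-1}$ in the supremum norm. We may therefore use arbitrary continuous even functions $c_k$, and approximate them afterwards by trigonometric polynomials. We work with the variable $t_k:=q-r_k$.

In the first stage we take $c_k=1/a$ for $k<M$. Summing \eqref{eq:rec} gives $r_{k+1}=R_2(0)\xi'(r_k)$, that is,
\[
t_0=q,\qquad t_{k+1}=G(t_k),\qquad G(t):=q-R_2(0)f(t).
\]
By the choice of $q$, we have $G(t_\star)=t_\star<q$. Also, $G'(t)=R_2(0)B''(t)\in(0,1)$ for $t>t_\star$. Thus $t_k$ decreases strictly to $t_\star$. The contribution of this stage to $\mathcal E$ is
\begin{equation}\label{eq:stage1}
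\frac12R_1(0)\sum_{k<M}\sigma_k=\frac12R_1(0)f(t_{M-1})\ \xrightarrow[M\to\infty]{}\ \frac12\int_{t_\star}^\infty B''(t)R_1(0)\,dt .
\end{equation}
If $t_\star=0$, the limit is $\ALG$, and we take $T=M$ large.

Suppose that $t_\star>0$, and put $\delta:=t_{M-1}-t_M>0$. Note that $\delta\to0$ as $M\to\infty$. In the second stage we keep the step size equal to $\delta$. Let $k\ge M$, and assume that $t_{k-1}-t_k=\delta$ and $t_k>\delta$. Then
\[
\sigma_k=f(t_k)-f(t_{k-1})=\delta B''(\tau_k)
\]
for some $\tau_k\in(t_k,t_{k-1})$. Choose
\[
c_k:=\frac{\beta_k}{a+s(t_k)},\qquad\beta_k:=\big(B''(\tau_k)R_2(s(t_k))\big)^{-1/2}.
\]
This gives $\sigma_k\av{c_k^2}=\delta$, so $t_{k+1}=t_k-\delta$. We stop at the first $T$ with $t_T\le\delta$. Then $0<q-r_T\le\delta$, and the schedule is admissible.

The points $t_k$ and $\tau_k$ are within $\delta$ of each other and lie in $[0,t_{M-1}]$, where $t_{M-1}\to t_\star$. By \eqref{eq:marg} and continuity, $\beta_k\to1$ uniformly in $k$ as $M\to\infty$. Since $\av{a(a+s)^{-2}}=R_1(s)-sR_2(s)$, the contribution of the second stage is a Riemann sum which converges to
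\begin{equation}\label{eq:stage2}
\frac12\int_0^{t_\star}B''(t)\big(R_1(s(t))+s(t)R_2(s(t))\big)\,dt=\frac12\int_0^{t_\star}\big(B''(t)R_1(s(t))+s(t)\big)\,dt .
\end{equation}
The limits in \eqref{eq:stage1} and \eqref{eq:stage2} add up to $\ALG$. \qed

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

For a non-increasing function $\zeta:[0,\infty)\to[0,\infty)$ with compact support, define
\[
s_\zeta(t):=\int_t^\infty\zeta(\tau)B''(\tau)\,d\tau,\qquad\mathcal P(\zeta):=\frac12\int_0^\infty\big(s_\zeta(t)+B''(t)R_1(s_\zeta(t))\big)\,dt .
\]

\begin{prop}\label{prop:ub}
For every such $\zeta$ and every $\epsilon>0$,
\[
\lim_{N\to\infty}\P\Big(\sup_uH(u)>n(\mathcal P(\zeta)+\epsilon)\Big)=0 .
\]
\end{prop}

Differentiating \eqref{eq:marg} gives $-s'(t)=\zeta_\star(t)B''(t)$ for $t<t_\star$. Extend $\zeta_\star$ by zero to $[t_\star,\infty)$. Then $s_{\zeta_\star}=s$, and hence $\mathcal P(\zeta_\star)=\ALG$. Under \eqref{eq:FRSB}, Proposition \ref{prop:ub} applies to $\zeta_\star$. Together with Theorem \ref{thm:alg}, this proves Theorem \ref{thm:opt}.

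We will use two standard facts about bounded separable Gaussian processes (see \cite[Chapter 2]{AT} and \cite[Chapter 5]{BLM}). The first is the Sudakov--Fernique inequality: if $\E X_i=\E Y_i$ and $\operatorname{Var}(X_i-X_j)\le\operatorname{Var}(Y_i-Y_j)$ for all $i,j$, then $\E\sup X\le\E\sup Y$. The second is concentration: if $\operatorname{Var}X_i\le\sigma^2$ for all $i$, then $M=\sup X$ satisfies $\E e^{\vartheta M}\le e^{\vartheta\E M+\vartheta^2\sigma^2/2}$ for all real $\vartheta$.

\subsection{Proof of Proposition \ref{prop:ub}}

By approximation, we may assume that $\zeta$ is a step function. More precisely, we take $0=t_k<\dots<t_1<t_0$ and $0<\zeta_1<\dots<\zeta_k$, with $\zeta=\zeta_l$ on $[t_l,t_{l-1})$ and $\zeta=0$ on $[t_0,\infty)$. These $t_l$ are unrelated to those of the previous section. For $1\le l\le k$, put
\[
v_l:=f(t_l)-f(t_{l-1}),\qquad\omega_l:=\int_{t_l}^{t_{l-1}}tB''(t)\,dt,\qquad s_l:=s_\zeta(t_l)=\sum_{i=1}^l\zeta_iv_i ,
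\]
and put $v_0:=f(t_0)$ and $s_0:=0$. Let $\mathcal P_L(\zeta;a)$ be defined like $\mathcal P(\zeta)$, with $\av\cdot_L$ in place of $\av\cdot$. For integers $j\ge0$, let $M_j$ be the maximum of $H$ on the shell $S_j:=\{j\le\|u\|^2\le j+1\}$. The main step is to show that
\begin{equation}\label{eq:shell}
\E M_j\le n\mathcal P_L(\zeta;a)+\frac{s_k}2 .
\end{equation}

We first recall the Ruelle cascade at zero temperature. Consider the rooted tree with leaves $\alpha\in\mathbb N^k$. To the children of each vertex of depth $l-1$, assign in decreasing order the points of an independent Poisson process on $\R$ with intensity $\zeta_le^{-\zeta_ly}dy$. Let $y_\alpha$ be the sum of these points along the path from the root to $\alpha$. Attach further independent marks to the vertices, identically distributed at each depth. Let $G_\alpha$ be a fixed function of the marks on the path to $\alpha$. Define
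\[
G^{(k)}:=G,\qquad G^{(l-1)}:=\frac1{\zeta_l}\log\E_l\,e^{\zeta_lG^{(l)}},
\]
where $\E_l$ averages over the mark at depth $l$. If these quantities are finite and $G^{(0)}$ is integrable, then
\begin{equation}\label{eq:rpc}
\E\sup_\alpha(y_\alpha+G_\alpha)=\E G^{(0)}+c,
\end{equation}
where the constant $c$ depends only on $\zeta_1,\dots,\zeta_k$.

To see this, shift the points of one Poisson process at depth $l$ by i.i.d.\ copies of a variable $Z$. The maximum of the shifted points has the law of $\zeta_l^{-1}(\log\E e^{\zeta_lZ}+\mathfrak g)$, where $\mathfrak g$ is a standard Gumbel variable. Since $\zeta_{l-1}<\zeta_l$, we have $\E e^{\zeta_{l-1}\mathfrak g/\zeta_l}<\infty$. The identity \eqref{eq:rpc} follows by induction from the leaves to the root.

Let $z_\alpha\in(\R^N)^\Omega$ and $\kappa_\alpha,\kappa'_\alpha\in\R$ be sums of independent centered Gaussian marks along the path to $\alpha$, independent of the potentials. The marks of $z$ have covariance $v_lI$ at depth $l=0,\dots,k$. Those of $\kappa$ and $\kappa'$ have variances $jv_l$ and $n\omega_l$, respectively, at depth $l=1,\dots,k$. For $u\in S_j$, define
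\[
X(u,\alpha):=\sum_xV_x(u_x)+\kappa_\alpha,\qquad Y(u,\alpha):=z_\alpha\cdot u+\kappa'_\alpha .
\]

Suppose that the last common ancestor of $\alpha$ and $\alpha'$ has depth $l$, and write $t=t_l$. Then
\[
\E(\kappa_\alpha-\kappa_{\alpha'})^2=2j\big(f(0)-f(t)\big),\qquad\E(\kappa'_\alpha-\kappa'_{\alpha'})^2=2n\big(-B(t)-tf(t)\big).
\]
By convexity, $-B(\tau)\le-B(t)+f(t)(\tau-t)$ for all $\tau\ge0$. Using this at each site in \eqref{eq:B}, we get
\[
\E\big(X(u,\alpha)-X(u',\alpha')\big)^2\le f(t)\|u-u'\|^2+2n\big(-B(t)-tf(t)\big)+2j\big(f(0)-f(t)\big).
\]
On the other hand,
\[
\E(z_\alpha\cdot u-z_{\alpha'}\cdot u')^2=f(t)\|u-u'\|^2+\big(f(0)-f(t)\big)\big(\|u\|^2+\|u'\|^2\big).
\]
Since $\|u\|^2,\|u'\|^2\ge j$, the increments of $X$ have smaller variances than those of $Y$.

Add $y_\alpha-\frac12u\cdot Au$ to both processes. Apply the Sudakov--Fernique inequality conditionally on $(y_\alpha)$, first with finitely many leaves, and then pass to the limit by monotone convergence. By \eqref{eq:rpc}, the expected supremum on the side of $X$ equals
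\[
\E M_j+c+\frac12\sum_{l=1}^k\zeta_l\,jv_l=\E M_j+c+\frac{js_k}2 .
\]
On the side of $Y$, we use that for $u\in S_j$,
\[
z_\alpha\cdot u-\frac12u\cdot Au\le\frac{(j+1)s_k}2+\frac12z_\alpha\cdot(A+s_k)^{-1}z_\alpha .
\]
The recursion in \eqref{eq:rpc} is explicit for this quadratic form. In an eigendirection of $A$ with eigenvalue $\lambda$, and with $g$ standard normal,
\[
\frac1{\zeta_l}\log\E\exp\frac{\zeta_l(b+\sqrt{v_l}\,g)^2}{2(\lambda+s_l)}=\frac{b^2}{2(\lambda+s_{l-1})}+\frac1{2\zeta_l}\log\frac{\lambda+s_l}{\lambda+s_{l-1}} .
\]
The last term equals $\frac12\int_{t_l}^{t_{l-1}}B''(t)(\lambda+s_\zeta(t))^{-1}dt$. The mark at the root contributes $f(t_0)/(2\lambda)$, which is the same integral taken over $[t_0,\infty)$. Finally, $\kappa'$ contributes
\[
\frac n2\sum_{l=1}^k\zeta_l\omega_l=\frac n2\int_0^\infty t\zeta(t)B''(t)\,dt=\frac n2\int_0^\infty s_\zeta(t)\,dt .
\]
Summing over the $n$ eigendirections, the expected supremum on the side of $Y$ is at most $c+(j+1)s_k/2+n\mathcal P_L(\zeta;a)$. This proves \eqref{eq:shell}.

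It remains to combine the shells. Fix $0<\eta<\min a$. Applying \eqref{eq:shell} to the symbol $a-\eta$ gives
\[
\E M_j\le n\mathcal P_L(\zeta;a-\eta)+\frac{s_k}2-\frac{\eta j}2 .
\]
On $S_j$, the variance of $H$ is at most $f(0)(j+1)$. With $\vartheta:=\eta/(2f(0))$, concentration yields
\[
\E e^{\vartheta\sup_uH(u)}\le\sum_{j\ge0}\E e^{\vartheta M_j}\le e^{\vartheta n\mathcal P_L(\zeta;a-\eta)}\sum_{j\ge0}e^{\vartheta(2s_k+\eta-\eta j)/4}.
\]
The last sum is finite and does not depend on $N$ or $L$. Moreover, $\mathcal P_L(\zeta;a-\eta)\to\mathcal P(\zeta)$ as $N\to\infty$ and then $\eta\to0$. Markov's inequality completes the proof. \qed

\section*{Appendix: proof of Corollary \ref{cor:ex}}

Assume that $t_\star>0$, since otherwise there is nothing to prove. By \eqref{eq:marg}, for any $\kappa>0$ and $t<t_\star$,
\[
\zeta_\star(t)=\frac{|B'''(t)|}{B''(t)^{2-\kappa}}\cdot\frac{R_2(s(t))^{1+\kappa}}{2R_3(s(t))} .
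\]
The first factor is non-increasing if $\kappa<1$ and $(B'')^{\kappa-1}$ is concave. For $\kappa=1$ it is always non-increasing, because $B''$ is a Laplace transform and hence log-convex. The second factor is $\kappa$ divided by the derivative of $R_2^{-\kappa}$ at $s(t)$. Since $s(t)$ decreases, this factor is non-increasing in $t$ if $R_2^{-\kappa}$ is concave on $[0,s(0)]$. On that interval,
\begin{equation}\label{eq:range}
R_2(s)\ge1/B''(0).
\end{equation}

For (1), take $\kappa=1/2$. By the Cauchy--Schwarz inequality,
\[
(R_2^{-1/2})''=3R_2^{-5/2}(R_3^2-R_2R_4)\le0 .
\]

For (2), take $\kappa=2/3$ and put $y=\mu+s+2$. Then $R_1=(y^2-4)^{-1/2}$ and $R_2=y(y^2-4)^{-3/2}$. Hence
\[
(R_2^{-2/3})''=\big(y^{4/3}-4y^{-2/3}\big)''=\frac49y^{-8/3}(y^2-10).
\]
At $y^2=10$ we have $R_2=\sqrt{10}/6^{3/2}<1/4$. So if $B''(0)\le4$, then \eqref{eq:range} forces $y^2<10$.

For (3), take $\kappa=1$ and put $m=\mu+s$. By \eqref{eq:range}, $m$ is as small as we wish once $B''(0)$ is small enough. Since $(1/R_2)''=2R_2^{-3}(4R_3^2-3R_2R_4)$, it suffices to show that $3R_2R_4>4R_3^2$ for small $m$. In terms of the modified Bessel function $I_0$,
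\[
R_j=\frac1{(j-1)!}\int_0^\infty\tau^{j-1}e^{-m\tau}\big(e^{-2\tau}I_0(2\tau)\big)^Dd\tau ,
\]
and as $\tau\to\infty$,
\[
e^{-2\tau}I_0(2\tau)=\frac1{\sqrt{4\pi\tau}}\Big(1+\frac1{16\tau}+O(\tau^{-2})\Big).
\]
For $D=3$ and $j\ge2$, this gives $R_j\sim(4\pi)^{-3/2}\Gamma(j-\frac32)\,m^{3/2-j}/(j-1)!$ as $m\to0$. Therefore $R_2R_4/R_3^2\to2>4/3$. For $D=2$ it gives
\[
4\pi R_2=\frac1m+\frac18\log\frac1m+O(1),\qquad4\pi R_3=\frac1{2m^2}+O(m^{-1}),\qquad4\pi R_4=\frac1{3m^3}+O(m^{-2}).
\]
Thus $(4\pi)^2(3R_2R_4-4R_3^2)=\frac18m^{-3}\log\frac1m+O(m^{-3})$, which is positive for small $m$. \qed

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68 (2003).

\bibitem{BBM} G. Ben Arous, P. Bourgade and B. McKenna, Landscape complexity beyond invariance and the elastic manifold, \emph{Comm. Pure Appl. Math.} 77 (2024).

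\bibitem{BK1} G. Ben Arous and P. Kivimae, The free energy of the elastic manifold, preprint, 2024.

\bibitem{BK2} G. Ben Arous and P. Kivimae, The Larkin mass and replica symmetry breaking in the elastic manifold, preprint, 2024.

\bibitem{BK3} G. Ben Arous and P. Kivimae, Wandering exponents and the free energy of the high-dimensional elastic polymer, arXiv:2605.05631.

\bibitem{BD} F. Benning and L. D\"oring, Gradient span algorithms make predictable progress in high dimension, preprint, 2024.

\bibitem{Bol} E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model, \emph{Comm. Math. Phys.} 325 (2014).

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CS} W.-K. Chen and A. Sen, Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models, \emph{Comm. Math. Phys.} 350 (2017).

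\bibitem{AMS} A. El Alaoui, A. Montanari and M. Sellke, Optimization of mean-field spin glasses, \emph{Ann. Probab.} 49 (2021).

\bibitem{FLD} Y. V. Fyodorov and P. Le Doussal, Manifolds in a high-dimensional random landscape: complexity of stationary points and depinning, \emph{Phys. Rev. E} 101 (2020).

\bibitem{Gue} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003).

\bibitem{HS} B. Huang and M. Sellke, Optimization algorithms for multi-species spherical spin glasses, \emph{J. Stat. Phys.} 191 (2024).

\bibitem{MP} M. M\'ezard and G. Parisi, Replica field theory for random manifolds, \emph{J. Physique I} 1 (1991).

\bibitem{Mon} A. Montanari, Optimization of the Sherrington--Kirkpatrick Hamiltonian, \emph{Proc. 60th IEEE Symposium on Foundations of Computer Science}, 2019.

\bibitem{Sel} M. Sellke, Optimizing mean field spin glasses with external field, arXiv:2105.03506.

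\bibitem{SubagFollow} E. Subag, Following the ground states of full-RSB spherical spin glasses, \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{SubagTAP} E. Subag, Free energy landscapes in spherical spin glasses, \emph{Duke Math. J.} 173 (2024).

\end{thebibliography}

\end{document}
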